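# Multipoint mixed finite element methods of every order on simplices, with application to rotation-based poroelasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boon, Fumagalli and Scotti introduced a multipoint mixed method for the Biot equations in which the rotation and the flux are eliminated locally. They proved first-order convergence with a parameter-dependent constant. We construct such a method of order $k+1$ for every $k\ge0$ on unstructured triangular and tetrahedral meshes. It uses the standard Nédélec, Raviart–Thomas and Brezzi–Douglas–Marini spaces, retains the vertex-patch stencil, and is their method when $k=0$. The error constants are independent of all material parameters and of the time step, also for discontinuous tensor conductivities. On convex domains we prove supercloseness of order $k+2$ to the unreduced method. The construction also gives local coderivatives of every order for simplicial finite element differential forms in any dimension.

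## 1. Introduction

A mixed method is called *multipoint* if its auxiliary variables can be computed from the primary ones by independent problems around the mesh vertices.

### Previous results

Boon, Fumagalli and Scotti [1] discretize the Biot system with rotation in $H(\operatorname{curl})$, displacement and flux in $H(\operatorname{div})$, and pressure in $L^2$. Their four-field method has arbitrary order, but its multipoint version exists only at lowest order. For constant scalar conductivity they prove $\|x-\hat x_h\|_X\le Ch$, with $C$ depending on the material parameters [1, Lemma 5.3].

The restriction on the order is already present for Darcy flow.

* On simplices, vertex quadrature gives first-order methods for Darcy flow (Wheeler–Yotov [2], Brezzi–Fortin–Marini [3]) and for all Hodge Laplacians (Lee–Winther [4]).
* Higher order on simplices has been obtained by matching particular elements to particular quadrature rules, notably in the second-order methods of Egger and Radu [5, 6].
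* Arbitrary order is known on quadrilateral, hexahedral and cubical meshes, using enriched spaces and tensor-product quadrature [7, 8].
* Wess, Kapidani, Codecasa and Schöberl [9] note that a general mass-lumping recipe for arbitrary degree on simplices had remained open. Their dual cell method [9, 10] bypasses the question by using nonconforming spaces on a subdivided mesh. Broken finite element complexes [11] also obtain locality by giving up conformity.

To our knowledge, no multipoint method of arbitrary order was known for conforming simplicial elements.

### New results

1. **All orders (Theorems 1 and 2).** The standard conforming spaces of degree $k+1$ carry an inner product that is inverted by vertex-patch problems and is consistent to order $k+1$. It is equivalent to the exact inner product with constants $1$ and $2+n/(k+1)$, on every mesh. This extends the simplicial methods of [2, 3, 4] to all orders.
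2. **Poroelasticity (Theorem 3, the main result).** The method of [1] extends to every order, with parameter-independent constants and discontinuous tensor conductivities. We also prove supercloseness of order $k+2$. For $k=0$ this explains the second-order rates observed, but not proved, in [1, §7.1].
3. **Clamped boundaries (Theorem 4).** A variant has order $k+1$ for the condition $u=0$, which [1] excludes.

We use no quadrature. Our starting point is an operator that Diening, Storn and Tscherpel [12] introduced for scalar Lagrange elements, in order to study Sobolev stability of the $L^2$-projection. In that case the spectral bound in Theorem 1, and its reduction to a stable decomposition, are theirs. We extend the bound to vector- and form-valued spaces with partial continuity and matrix weights. We then prove consistency against discontinuous polynomials and use the operator to define the discretization.

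## 2. An inner product with a local inverse

Let $\mathcal T$ be a conforming simplicial mesh of a bounded Lipschitz polytope $\Omega\subset\mathbb R^n$. No shape regularity is assumed in this section. For a vertex $a$, let $\varphi_a$ be its hat function and $\mathcal T_a$ the set of simplices containing it. Then

$$\sum_a\varphi_a(x)=1,\qquad \sum_a\varphi_a(x)(x-a)=0. \tag{1}$$

Fix $k\ge0$ and a finite-dimensional Euclidean space $E$. Write $\mathbb P_k(\mathcal T;E)$ for the discontinuous piecewise polynomials of degree at most $k$, and $\pi$ for the $L^2$-projection onto them.

For each facet $F$, fix a linear map $t_F$ defined on $E$. Let $[v]$ denote the jump across an interior facet, or the trace on a boundary facet. Set

$$\begin{aligned}
V_h&=\{v\in\mathbb P_{k+1}(\mathcal T;E):\ t_F[v]=0\text{ on every facet }F\},\\
W_a&=\{w\in\mathbb P_k(\mathcal T_a;E):\ t_F[w]=0\text{ on every facet }F\ni a\}.
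\end{aligned}$$

Since $\varphi_a$ vanishes on facets not containing $a$, we have $\varphi_aW_a\subset V_h$.

If $t_F$ is the identity, the normal component or the tangential component, then $V_h$ is the Lagrange, BDM or second-kind Nédélec space, respectively. The trace of alternating forms gives $\mathcal P_{k+1}\Lambda^j$. On boundary facets without an essential condition we take $t_F=0$. For $k\ge1$, $W_a$ is the same kind of space on the patch, one degree lower.

Let $A$ be a piecewise constant, symmetric positive definite operator on $E$. Put $(v,w)_A=\int_\Omega Av\cdot w$, with norm $\|\cdot\|_A$. For $v\in L^2(\Omega;E)$, define $\Pi_av\in W_a$ by

$$(\varphi_a\Pi_av,w)_A=(\varphi_av,w)_A\qquad\text{for all }w\in W_a,$$

and set

$$\mathcal Cv=\sum_a\varphi_a\Pi_av\in V_h,\qquad e(v)^2=\sum_a\|\varphi_a^{1/2}(v-\Pi_av)\|_A^2 .$$

Orthogonality gives

$$(\mathcal Cv,w)_A=\sum_a(\varphi_a\Pi_av,\Pi_aw)_A,\qquad e(v)^2=(v-\mathcal Cv,v)_A. \tag{2}$$

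Thus $\mathcal C$ is self-adjoint, $0\le\mathcal C\le I$, and $e$ is a seminorm with $e(v)\le\|v\|_A$. It vanishes on $V_h\cap\mathbb P_k(\mathcal T;E)$, so $e(v)$ is at most the distance from $v$ to that space.

**Theorem 1.** *Let $\Theta=2+n/(k+1)$. The spectrum of $\mathcal C|_{V_h}$ lies in $[1/\Theta,1]$. The inner product*

$$m(v,w)=\big((\mathcal C|_{V_h})^{-1}v,w\big)_A$$

*has the following properties for $v,w\in V_h$.*

(i) *Stability:* $\|v\|_A^2\le m(v,v)\le\Theta\|v\|_A^2$.

(ii) *Local inversion: if $m(v,\cdot)=\ell\in V_h'$, then $v=\sum_a\varphi_av_a$, where $v_a\in W_a$ solves*

$$(\varphi_av_a,z)_A=\ell(\varphi_az)\qquad\text{for all }z\in W_a.$$

(iii) *Consistency: with $c_{k,n}$ depending only on $k$ and $n$,*

$$|m(v,w)-(v,w)_A|\le\Theta\,e(v)e(w),\qquad e(v)\le c_{k,n}\|v-\pi v\|_A.$$

(iv) *For $k=0$, $m$ is the vertex quadrature rule:*

$$m(v,w)=\sum_T\frac{|T|}{n+1}\sum_{a\in T}(Av\cdot w)|_T(a).$$

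In matrix terms, (ii) says that the inverse of the Gram matrix of $m$ is $\sum_a\mathsf E_a\mathsf M_a^{-1}\mathsf E_a^{\mathsf T}$. Here $\mathsf M_a$ is the weighted mass matrix of $W_a$, and $\mathsf E_a$ represents multiplication by $\varphi_a$. The Gram matrix itself is never formed.

**Proof.** *Step 1: two ways to lower the degree.* Let $v\in V_h$. On each $T\in\mathcal T_a$, expand

$$v=\sum_{j=0}^{k+1}v^{a,j},$$

where $v^{a,j}$ is homogeneous of degree $j$ in $x-a$.

Let $F=T\cap T'$ be a facet containing $a$. The polynomial $t_F(v|_T-v|_{T'})$ vanishes on the hyperplane of $F$. This hyperplane is invariant under dilations about $a$, so each homogeneous component of the polynomial vanishes on it. Hence $t_F[v^{a,j}]=0$ on $F$. The same argument applies to boundary facets containing $a$. Consequently both

$$S_av=\sum_{j=0}^kv^{a,j}\qquad\text{and}\qquad D_av=\sum_{j=0}^k\Big(1-\frac j{k+1}\Big)v^{a,j}$$

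belong to $W_a$. By Euler's identity and (1),

$$D_av=v-\frac{((x-a)\cdot\nabla)v}{k+1},\qquad \sum_a\varphi_aD_av=v. \tag{3}$$

*Step 2: the decomposition (3) is stable.* We claim that

$$\sum_a\|\varphi_a^{1/2}D_av\|_A^2\le\Theta\|v\|_A^2. \tag{4}$$

We prove this on each simplex $T$. The operator $D_a$ acts componentwise, so after choosing an $A|_T$-orthonormal basis of $E$ we may assume that $v$ is scalar. The cross term vanishes by (1), which gives

$$\sum_a\varphi_a(D_av)^2=v^2+\frac{\nabla v\cdot G\nabla v}{(k+1)^2},$$

where

$$G=\sum_a\varphi_a(x-a)(x-a)^{\mathsf T}=\sum_a\varphi_aaa^{\mathsf T}-xx^{\mathsf T}.$$

On a facet of $T$ with normal $\nu$, each vertex $a$ satisfies $\varphi_a=0$ or $(x-a)\cdot\nu=0$. Thus $G\nu=0$ on $\partial T$. The operator $Lv=-\operatorname{div}(G\nabla v)$, which is the classical Legendre operator of the simplex [13], therefore satisfies

$$\int_T(Lv)w=\int_T\nabla v\cdot G\nabla w.$$

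If $v$ is homogeneous of degree $j$ in $x$, then $\operatorname{div}(xx^{\mathsf T}\nabla v)=j(j+n)v$. Since $G+xx^{\mathsf T}$ is affine, $Lv=j(j+n)v$ up to terms of lower degree. So $L$ is a symmetric operator on $\mathbb P_{k+1}(T)$ with eigenvalues $j(j+n)$, $0\le j\le k+1$. Hence

$$\int_T\nabla v\cdot G\nabla v\le(k+1)(k+1+n)\int_Tv^2,$$

and (4) follows.

*Step 3: the spectrum, (i) and (ii).* By (3), the Cauchy–Schwarz inequality, (2) and (4),

$$\|v\|_A^2=\sum_a(\varphi_a\Pi_av,D_av)_A\le(\mathcal Cv,v)_A^{1/2}\,\Theta^{1/2}\|v\|_A.$$

Together with $\mathcal C\le I$, this proves the spectral bound and (i). For (ii), write $\ell=(g,\cdot)_A$ with $g\in V_h$. Then $v=\mathcal Cg$, and $v_a=\Pi_ag$ solves the stated patch problem.

*Step 4: proof of (iii).* On $V_h$ put $N=\mathcal C^{-1}-I$. The spectral bound gives $0\le N\le\Theta(I-\mathcal C)$, that is,

$$0\le(Nv,v)_A\le\Theta\,e(v)^2. \tag{5}$$

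Since $m(v,w)-(v,w)_A=(Nv,w)_A$, the first estimate follows by Cauchy–Schwarz.

Because $S_av\in W_a$, we have $e(v)^2\le\sum_a\|\varphi_a^{1/2}(v-S_av)\|_A^2$. Reduce again to a scalar polynomial on one simplex $T$. The map $I-S_a$ annihilates $\mathbb P_k(T)$, so by finite dimensionality

$$\sum_{a\in T}\int_T\varphi_a(v-S_av)^2\le c^2\int_T(v-\pi v)^2\qquad\text{for all }v\in\mathbb P_{k+1}(T).$$

An affine change of variables multiplies both sides by the same Jacobian. Hence $c$ depends only on $k$ and $n$.

*Step 5: proof of (iv).* Let $k=0$. On $T\in\mathcal T_a$ we have $\Pi_av=(\mathcal Cv)|_T(a)$, $D_aw=w|_T(a)$ and $\int_T\varphi_a=|T|/(n+1)$. The quadrature rule applied to the pair $(\mathcal Cv,w)$ therefore gives

$$\sum_a(\varphi_a\Pi_av,D_aw)_A=(v,w)_A=m(\mathcal Cv,w).$$

Since $\mathcal C$ maps $V_h$ onto itself, (iv) follows. ∎

## 3. Multipoint versions of general mixed methods

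Let $Y_h$ be finite-dimensional, let $B$ be a bilinear form on $V_h\times Y_h$, and let $b$ be a bilinear form on $Y_h$ with $b(y,y)\ge0$. Consider the mixed method

$$\begin{aligned}
(\sigma_h,\tau)_A-B(\tau,y_h)&=g(\tau)&&(\tau\in V_h),\\
B(\sigma_h,w)+b(y_h,w)&=f(w)&&(w\in Y_h).
\end{aligned}\tag{6}$$

Its *multipoint version* replaces $(\cdot,\cdot)_A$ by $m$. By Theorem 1(ii), the first unknown can then be eliminated patch by patch. Define $B^*:Y_h\to V_h$ by $(B^*y,\tau)_A=B(\tau,y)$.

**Theorem 2.** *If (6) is uniquely solvable, so is its multipoint version. Its solution $(\hat\sigma_h,\hat y_h)$ satisfies, with $\xi=\hat y_h-y_h$,*

$$\|\hat\sigma_h-\sigma_h\|_A^2+b(\xi,\xi)\le\frac\Theta4e(\sigma_h)^2,\qquad\|B^*\xi\|_A\le\Theta\,e(\sigma_h).$$

*Moreover, $e(\sigma_h)\le c_{k,n}(\|\sigma-\sigma_h\|_A+\|\sigma-\pi\sigma\|_A)$ for every $\sigma\in L^2(\Omega;E)$.*

**Proof.** A solution of the homogeneous multipoint problem satisfies $m(\hat\sigma_h,\hat\sigma_h)+b(\hat y_h,\hat y_h)=0$. So $\hat\sigma_h=0$, and the pair solves the homogeneous problem (6). It therefore vanishes.

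Put $\rho=\hat\sigma_h-\sigma_h$ and $\theta=B^*\xi$. Subtracting the two systems gives

$$\mathcal C^{-1}\hat\sigma_h=\sigma_h+\theta,\qquad(\rho,\theta)_A=-b(\xi,\xi).$$

The first identity says $\theta=\rho+N\hat\sigma_h$. Since $N\ge0$,

$$\|\rho\|_A^2+b(\xi,\xi)=(N\hat\sigma_h,\sigma_h-\hat\sigma_h)_A\le\tfrac14(N\sigma_h,\sigma_h)_A,$$

and (5) gives the first estimate. The same identity also says $\rho=\mathcal C\theta-(I-\mathcal C)\sigma_h$. Since $(\rho,\theta)_A\le0$,

$$\Theta^{-1}\|\theta\|_A^2\le(\mathcal C\theta,\theta)_A\le((I-\mathcal C)\sigma_h,\theta)_A\le e(\sigma_h)\|\theta\|_A.$$

The last claim follows from Theorem 1(iii), because $\pi$ is also an $A$-orthogonal projection. ∎

**Hodge Laplacians.** Let $1\le j\le n$, $A=I$ and $V_h=\mathcal P_{k+1}\Lambda^{j-1}$. Let $Y_h$ be the orthogonal complement of the discrete harmonic forms in $\mathcal P^-_{k+1}\Lambda^j$. With $B(\tau,y)=(d\tau,y)$ and $b(y,w)=(dy,dw)$, problem (6) is the standard mixed method of [14].

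Testing the difference of the second equations with $d\rho$ gives $d\rho=0$. On shape-regular meshes, the discrete Poincaré inequality [14] gives $\|\xi\|\le c(\|B^*\xi\|+\|d\xi\|)$. Hence

$$\|\hat\sigma_h-\sigma_h\|_{H\Lambda}+\|\hat y_h-y_h\|_{H\Lambda}\le c\,(\|\sigma-\sigma_h\|+\|\sigma-\pi\sigma\|),$$

which is $O(h^{k+1})$ for smooth solutions. This extends the simplicial theorem of Lee and Winther [4] from $k=0$ to all $k$.

## 4. The main theorem

Let $n\in\{2,3\}$, and let $\partial\Omega=\Gamma_r\cup\Gamma_u=\Gamma_q\cup\Gamma_p$ be two partitions resolved by the mesh. As in [1], set

$$\begin{aligned}
R&=\{r\in H(\operatorname{curl}):\nu\times r=0\text{ on }\Gamma_r\},\\
U&=\{u\in H(\operatorname{div}):\nu\cdot u=0\text{ on }\Gamma_r\},\\
Q&=\{q\in H(\operatorname{div}):\nu\cdot q=0\text{ on }\Gamma_q\}.
\end{aligned}$$

Let $P=L^2(\Omega)$, or its mean-zero subspace if $\Gamma_u=\Gamma_p=\emptyset$. For $n=2$ the rotation is a scalar vanishing on $\Gamma_r$, and $\operatorname{curl}r=(-\partial_2r,\partial_1r)$.

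The parameters $\mu>0$, $\lambda,\alpha,c_0\ge0$ and $\delta=\sqrt{\Delta t}>0$ are constants. The conductivity $K$ is any piecewise constant, symmetric positive definite tensor. Let $\kappa_T$ be its least eigenvalue on $T$, and put

$$\kappa=\min_T\kappa_T,\qquad\beta=2\mu+\lambda,\qquad\gamma=c_0+\alpha^2/\beta,\qquad\zeta=\gamma+\delta^2\kappa.$$

One time step of the Biot system asks for $x=(r,u,q,p)\in X=R\times U\times Q\times P$ such that, for all $(\tau,v,z,w)\in X$,

$$\mu^{-1}(r,\tau)-(u,\operatorname{curl}\tau)=f_r(\tau),\tag{7a}$$

$$(\operatorname{curl}r,v)+(\beta\operatorname{div}u-\alpha p,\operatorname{div}v)=f_u(v),\tag{7b}$$

$$(K^{-1}q,z)-\delta(p,\operatorname{div}z)=f_q(z),\tag{7c}$$

$$(\alpha\operatorname{div}u+\delta\operatorname{div}q+c_0p,w)=f_p(w).\tag{7d}$$

We write this as $\mathcal Ax=f$ and use the norm of [1]:

$$\begin{aligned}
\|x\|_X^2={}&\mu^{-1}(\|r\|^2+\|\operatorname{curl}r\|^2)+\mu\|u\|^2+\beta\|\operatorname{div}u\|^2\\
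&+\|q\|_{K^{-1}}^2+\delta^2\zeta^{-1}\|\operatorname{div}q\|^2+\zeta\|p\|^2.
\end{aligned}$$

The discrete space is the second family of [1],

$$X_h=R_h\times U_h\times Q_h\times P_h=\big(\mathbb N^{(2)}_{k+1}\times\mathbb{RT}_k\times\mathbb{BDM}_{k+1}\times\mathbb P_k\big)\cap X.$$

For $n=2$, $R_h$ consists of Lagrange elements of degree $k+1$. Let $Z_h=\{v\in U_h:\operatorname{div}v=0\}$, with $L^2$-projection $\Pi_Z$. We make the structural assumption of [1, A2–A3], in the following form.

> **(H)** We have $\operatorname{div}U_h=\operatorname{div}Q_h=P_h$ and $\operatorname{curl}R_h=Z_h$. Each of these three surjections has a right inverse of $L^2$-norm at most $c_P$.

On shape-regular meshes there are uniformly $L^2$-bounded commuting projections onto these spaces [14, 15]. Thus (H) holds uniformly in $h$ whenever the continuous spaces satisfy the same three identities. This is the case, for example, on a contractible domain with

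$$\Gamma_u=\Gamma_p=\partial\Omega\qquad\text{or}\qquad\Gamma_r=\Gamma_q=\partial\Omega. \tag{8}$$

**The method.** Let $m_R,e_R$ be the objects of Section 2 for $V_h=R_h$ and $A=\mu^{-1}$. Let $m_Q,e_Q$ be those for $V_h=Q_h$ and $A=K^{-1}$. Define $\mathcal A_h:X_h\to X_h'$ by replacing the first terms of (7a) and (7c) by $m_R(r,\tau)$ and $m_Q(q,z)$. The multipoint solution $\hat x_h$ solves $\mathcal A_h\hat x_h=f$ on $X_h$. We write $x_h$ for the unmodified Galerkin solution.

From now on, $a\lesssim b$ means $a\le cb$ with $c$ depending only on $\Omega$, $k$, $c_P$ and the shape regularity. In particular, $c$ is independent of $h,\mu,\lambda,\alpha,c_0,\delta$ and $K$. With the usual notation for Sobolev norms, set

$$\mathcal N=\mu^{-1/2}\big(\|r\|_{k+1}+\|\operatorname{curl}r\|_{k+1}\big)+\Big(\sum_T\kappa_T^{-1}|q|_{k+1,T}^2\Big)^{1/2}.$$

**Theorem 3.** *Let $k\ge0$, assume (H), and let $x$ solve (7).*

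**(a) Locality.** *We have $\hat r_h=\sum_a\varphi_ar_a$ and $\hat q_h=\sum_a\varphi_aq_a$, where $r_a$ and $q_a$ lie in the respective patch spaces and satisfy*

$$\begin{aligned}
\mu^{-1}(\varphi_ar_a,\tau)&=(\hat u_h,\operatorname{curl}(\varphi_a\tau))+f_r(\varphi_a\tau),\\
(\varphi_aK^{-1}q_a,z)&=\delta(\hat p_h,\operatorname{div}(\varphi_az))+f_q(\varphi_az)
\end{aligned}$$

*for all $\tau,z$ in those spaces. The remaining system in $\mathbb{RT}_k\times\mathbb P_k$ couples only cells that share a vertex. For $k=0$ it is the method of [1].*

**(b) Stability.** *The solution $\hat x_h$ exists and is unique. With $c$ depending only on $c_P$,*

$$\|\hat x_h\|_X\le c\|f\|_{X_h'},\qquad\|x-\hat x_h\|_X\le c\Big(\inf_{y\in X_h}\|x-y\|_X+e_R(r)+e_Q(q)\Big).$$

**(c) Order $k+1$.** *If $\mathcal N<\infty$ and $u\in H^{k+1}$, then*

$$\begin{aligned}
&\mu^{-1/2}\|r-\hat r_h\|_{H(\operatorname{curl})}+\|q-\hat q_h\|_{K^{-1}}+\zeta^{1/2}\|\pi p-\hat p_h\|\\
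&\quad+\beta^{1/2}\|\pi\operatorname{div}u-\operatorname{div}\hat u_h\|+\delta\zeta^{-1/2}\|\pi\operatorname{div}q-\operatorname{div}\hat q_h\|\lesssim h^{k+1}\mathcal N,
\end{aligned}$$

$$\|u-\hat u_h\|\lesssim h^{k+1}\big(|u|_{k+1}+\mu^{-1/2}\mathcal N\big).$$

*In particular, $\|x-\hat x_h\|_X=O(h^{k+1})$ for smooth $x$.*

**(d) Invariants.** *We have*

$$\operatorname{curl}\hat r_h=\operatorname{curl}r_h,\qquad\beta\operatorname{div}\hat u_h-\alpha\hat p_h=\beta\operatorname{div}u_h-\alpha p_h.$$

*If $n=2$, then $\hat r_h=r_h$.*

**(e) Supercloseness.** *In the setting of (c), let $\Omega$ be convex, let $K=\kappa I$, and assume (8). Then*

$$\delta\kappa^{1/2}\|\hat p_h-p_h\|\lesssim h^{k+2}\mathcal N,\qquad\|\hat u_h-u_h\|\lesssim\Big(\mu^{-1/2}+\frac{\alpha}{\beta\delta\kappa^{1/2}}\Big)h^{k+2}\mathcal N.$$

*The differences*

$$\operatorname{div}(\hat u_h-u_h)=\frac\alpha\beta(\hat p_h-p_h),\qquad\operatorname{div}(\hat q_h-q_h)=-\frac\gamma\delta(\hat p_h-p_h)$$

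*are also $O(h^{k+2})$. If $n=2$, then $\mu^{-1/2}\|r-\hat r_h\|\lesssim h^{k+2}\mathcal N$.*

The order $k+1$ is the approximation order of $\mathbb{RT}_k\times\mathbb P_k$, so it is optimal. The right-hand sides in (c) contain neither $\lambda$ nor any norm of the pressure.

## 5. Proof of Theorem 3

Part (a) follows from Theorem 1(ii) and (iv).

### Proof of (b)

Here $c$ denotes constants depending only on $c_P$. About $m_R$ and $m_Q$, the stability argument uses only Theorem 1(i), with $\Theta\le5$. It therefore also proves that $x_h$ exists and is unique.

Let $y=(r,u,q,p)\in X_h$ and $F=\mathcal A_hy$, and suppose that $\|F\|_{X_h'}\le1$. We show that $\|y\|_X\le c$. Rows (7a)–(7d) refer here to the system $\mathcal A_hy=F$. Put $s=\beta\operatorname{div}u-\alpha p\in P_h$.

*Momentum.* Testing (7b) with $v=\operatorname{curl}r$ gives $\|\operatorname{curl}r\|\le\mu^{1/2}$. Next choose $v$ by (H) with $\operatorname{div}v=s$. This gives

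$$\|s\|\le2c_P\mu^{1/2}+\beta^{1/2}\le c\beta^{1/2}.$$

*Rotation.* Choose $r^*\in R_h$ with $\operatorname{curl}r^*=\operatorname{curl}r$ and $\|r^*\|\le c_P\mu^{1/2}$. For the curl-free field $\tau=r-r^*$, row (7a) reads

$$m_R(\tau,\tau)=F_r(\tau)-m_R(r^*,\tau).$$

Hence $\|\tau\|\le c\mu^{1/2}$ and $\|r\|\le c\mu^{1/2}$. Choosing instead $\tau$ by (H) with $\operatorname{curl}\tau=\Pi_Zu$ gives $\mu^{1/2}\|\Pi_Zu\|\le c$.

*Flow.* Let $g=\gamma p+\delta\operatorname{div}q\in P_h$. Row (7d) says that $(g,w)=F_p(w)-\frac\alpha\beta(s,w)$, so $\|g\|\le c\zeta^{1/2}$. Put $t^2=\|q\|_{K^{-1}}^2+\gamma\|p\|^2$. Since $\gamma\le\zeta$,

$$\delta\zeta^{-1/2}\|\operatorname{div}q\|\le c(1+t).$$

Choose $z\in Q_h$ with $\operatorname{div}z=p$ and $\|z\|_{K^{-1}}\le c_P\kappa^{-1/2}\|p\|$. Since $\delta\zeta^{-1/2}\le\kappa^{-1/2}$, row (7c) gives $\delta\kappa^{1/2}\|p\|\le c(1+t)$. Therefore

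$$\zeta^{1/2}\|p\|\le c(1+t).$$

Now test (7c) with $z=q$. By the last two displays,

$$t^2\le m_Q(q,q)+\gamma\|p\|^2=F_q(q)+(g,p)\le c(1+t).$$

So $t\le c$, and all flow terms of $\|y\|_X$ are bounded.

*Displacement.* We have $\beta^{1/2}\|\operatorname{div}u\|\le\beta^{-1/2}\|s\|+\gamma^{1/2}\|p\|\le c$. The field $u-\Pi_Zu$ has the least norm among the elements of $U_h$ with divergence $\operatorname{div}u$. Hence

$$\|u\|\le\|\Pi_Zu\|+c_P\|\operatorname{div}u\|, \tag{9}$$

and $\mu^{1/2}\|u\|\le c$.

By homogeneity,

$$\|y\|_X\le c\|\mathcal A_hy\|_{X_h'}\qquad\text{for all }y\in X_h. \tag{10}$$

This proves existence, uniqueness and stability.

Now let $x=(r,u,q,p)$ again be the exact solution. For $y\in X_h$ we have, on $X_h$,

$$\mathcal A_h(\hat x_h-y)=\mathcal A(x-y)+(\mathcal A-\mathcal A_h)y.$$

The operator $\mathcal A:X\to X'$ is bounded by an absolute constant, because $\alpha\le(\beta\zeta)^{1/2}$ and $c_0\le\zeta$. By Theorem 1(iii), the last term has dual norm at most

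$$\Theta\big(e_R(y_r)+e_Q(y_q)\big)\le\Theta\big(e_R(r)+e_Q(q)+2\|x-y\|_X\big).$$

Estimate (10) and the triangle inequality complete the proof.

### Proof of (c)

We use the following standard interpolants, which preserve the essential boundary conditions [16]. The first-kind Nédélec interpolant $r_I\in R_h$, or the Lagrange interpolant if $n=2$, satisfies

$$\|r-r_I\|_{H(\operatorname{curl})}\lesssim h^{k+1}(\|r\|_{k+1}+\|\operatorname{curl}r\|_{k+1}).$$

The $\mathbb{RT}_k$ interpolant $I_h$ satisfies $\operatorname{div}I_hv=\pi\operatorname{div}v$ and $\|v-I_hv\|_T\lesssim h_T^{k+1}|v|_{k+1,T}$. Set

$$u_I=I_hu+\Pi_Z(u-I_hu),\qquad q_I=I_hq,\qquad x_I=(r_I,u_I,q_I,\pi p).$$

Then $\operatorname{div}u_I=\pi\operatorname{div}u$, $u-u_I\perp Z_h$ and $\|u-u_I\|\le\|u-I_hu\|$.

The residual $F=\mathcal A_h(\hat x_h-x_I)=\mathcal Ax-\mathcal A_hx_I$ has the components

$$\begin{aligned}
F_r(\tau)&=\mu^{-1}(r,\tau)-m_R(r_I,\tau)-(u-u_I,\operatorname{curl}\tau),\\
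F_u(v)&=(\operatorname{curl}(r-r_I),v),\\
F_q(z)&=(K^{-1}q,z)-m_Q(q_I,z),\qquad F_p=0.
\end{aligned}\tag{11}$$

The last term of $F_r$ vanishes because $\operatorname{curl}\tau\in Z_h$. Theorem 1(iii) gives, for $v\in L^2$ and $v_h,w\in V_h$,

$$|(v,w)_A-m(v_h,w)|\lesssim\big(\|v-v_h\|_A+\|v-\pi v\|_A\big)\|w\|_A. \tag{12}$$

Hence $\|F\|_{X_h'}\lesssim h^{k+1}\mathcal N$. By (10), $\|\hat x_h-x_I\|_X\lesssim h^{k+1}\mathcal N$. The triangle inequality gives (c).

### Proof of (d)

Let $\xi=\hat x_h-x_h=(\xi_r,\xi_u,\xi_q,\xi_p)$. It satisfies the discrete rows (7b) and (7d) with zero data. Test (7b) first with $\operatorname{curl}\xi_r$ and then with arbitrary $v$, and use (7d). This gives

$$\operatorname{curl}\xi_r=0,\qquad\beta\operatorname{div}\xi_u=\alpha\xi_p,\qquad\delta\operatorname{div}\xi_q=-\gamma\xi_p. \tag{13}$$

Write $\epsilon_R$ and $\epsilon_Q$ for the forms $m-(\cdot,\cdot)_A$ on $R_h$ and $Q_h$. The other two rows give

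$$\begin{aligned}
(\xi_u,\operatorname{curl}\tau)&=\mu^{-1}(\xi_r,\tau)+\epsilon_R(\hat r_h,\tau),\\
\delta(\xi_p,\operatorname{div}z)&=(K^{-1}\xi_q,z)+\epsilon_Q(\hat q_h,z).
\end{aligned}\tag{14}$$

If $n=2$, then $\xi_r$ is constant, so $e_R(\xi_r)=0$ and $\epsilon_R(\hat r_h,\xi_r)=0$ by Theorem 1(iii). Taking $\tau=\xi_r$ gives $\xi_r=0$.

### Proof of (e)

Let $(V,V_h,d)$ be $(R,R_h,\operatorname{curl})$ or $(Q,Q_h,\operatorname{div})$. We first show that

$$\|\tau_h-\pi\tau_h\|\lesssim h\|d\tau_h\|\qquad\text{if }\tau_h\in V_h\text{ is }L^2\text{-orthogonal to }\ker d|_{V_h}. \tag{15}$$

This is the usual Hodge-map argument [17]. Let $\tau\in V$ be orthogonal to $\ker d|_V$, with $d\tau=d\tau_h$. On a convex domain with (8), we have $\|\tau\|_1\lesssim\|d\tau\|$. For the divergence, this is $H^2$-regularity of the Dirichlet or Neumann problem. For the curl, it is the Poincaré inequality if $n=2$, and the embedding [18, Theorem 2.17] if $n=3$.

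The bounded commuting projection $J$ onto $V_h$ satisfies $dJ\tau=d\tau_h$ and $\|\tau-J\tau\|\lesssim h\|\tau\|_1$. So $\tau_h-J\tau$ lies in $\ker d|_{V_h}$ and is orthogonal to $\tau-\tau_h$. Hence

$$\|\tau-\tau_h\|\le\|\tau-J\tau\|\lesssim h\|d\tau_h\|.$$

Together with $\|\tau-\pi\tau\|\lesssim h\|\tau\|_1$, this proves (15).

By Theorem 1(iii) and part (c),

$$e_R(\hat r_h)+e_Q(\hat q_h)\lesssim h^{k+1}\mathcal N.$$

Let $\tau_h\in R_h$ be the least-norm solution of $\operatorname{curl}\tau_h=\Pi_Z\xi_u$. By (13), $(\xi_r,\tau_h)=0$. Then (14), Theorem 1(iii) and (15) give

$$\|\Pi_Z\xi_u\|^2\le\Theta\,e_R(\hat r_h)e_R(\tau_h)\lesssim h^{k+2}\mathcal N\mu^{-1/2}\|\Pi_Z\xi_u\|.$$

Let $z_h\in Q_h$ be the least-norm solution of $\operatorname{div}z_h=\xi_p$. By (13), $\xi_q+(\gamma/\delta)z_h$ is divergence-free, so $(\xi_q,z_h)=-(\gamma/\delta)\|z_h\|^2\le0$. In the same way we obtain

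$$\delta\|\xi_p\|^2\le\Theta\,e_Q(\hat q_h)e_Q(z_h)\lesssim h^{k+2}\mathcal N\kappa^{-1/2}\|\xi_p\|.$$

With (9) and (13), these bounds prove the claims about $\hat x_h-x_h$.

Finally, let $n=2$. Testing (7b) with curls shows that $\hat r_h=r_h$ is the Ritz projection of $r$. If $\Gamma_r=\emptyset$, the mean values agree by (7a) with $\tau=1$. The Aubin–Nitsche estimate gives $\|r-r_h\|\lesssim h\|\operatorname{curl}(r-r_h)\|$, and (c) finishes the proof. ∎

## 6. Clamped boundaries

For the condition $u=0$ on $\partial\Omega$, the mixed method with $\mathbb{RT}_k$ displacements loses half an order. For the vector Laplacian, the energy-norm rate $k+\frac12$ is proved and observed numerically in [19] (two dimensions, up to logarithms) and [20] (three dimensions). We obtain a multipoint method of order $k+1$ by enlarging the displacement and rotation spaces.

Let $\Omega$ be contractible, and impose $u=0$ and $\nu\cdot q=0$ on $\partial\Omega$. Use the following spaces:

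* $U_h=Q_h=\mathbb{BDM}_{k+1}\cap H_0(\operatorname{div})$;
* $P_h$, the mean-zero piecewise polynomials of degree $k$;
* $R_h=\mathbb N^{(2)}_{k+2}$ (Lagrange elements of degree $k+2$ if $n=2$), with no boundary condition.

Define $m_R$ by Section 2 with $k+1$ in place of $k$, and define $\mathcal A_h$ as before. The rotation and flux are again eliminated on vertex patches. Hypothesis (H) holds with $R_h\cap H_0(\operatorname{curl})$ in place of $R_h$. Since $u$ vanishes on the boundary, the exact solution satisfies (7) for all discrete test functions, with $f_r=f_q=0$.

**Theorem 4.** *This method is uniquely solvable. If $u\in H_0^1\cap H^{k+2}$ and $\mathcal N<\infty$, then*

$$\begin{aligned}
&\mu^{-1/2}\|r-\hat r_h\|+\mu^{1/2}\|u-\hat u_h\|+\beta^{1/2}\|\pi\operatorname{div}u-\operatorname{div}\hat u_h\|\\
&\qquad+\|q-\hat q_h\|_{K^{-1}}+\zeta^{1/2}\|\pi p-\hat p_h\|\lesssim\mathcal E:=h^{k+1}\big(\mathcal N+\mu^{1/2}|u|_{k+2}\big).
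\end{aligned}$$

**Proof.** Define $x_I$ as in Section 5, but let $u_I$ be the BDM interpolant. It satisfies $\operatorname{div}u_I=\pi\operatorname{div}u$ and $\|u-u_I\|_T\lesssim h_T^{k+2}|u|_{k+2,T}$. The elementwise inverse inequality gives

$$|(u-u_I,\operatorname{curl}\tau)|\lesssim h^{k+1}|u|_{k+2}\|\tau\|\qquad(\tau\in R_h).$$

Let $\xi=\hat x_h-x_I$. The residual $\mathcal A_h\xi$ is given by (11). Using (12),

$$|F_r(\tau)|\lesssim\mathcal E\mu^{-1/2}\|\tau\|,\qquad|F_u(v)|\lesssim\mathcal E\mu^{1/2}\|v\|,\qquad|F_q(z)|\lesssim\mathcal E\|z\|_{K^{-1}}.$$

Put

$$t^2=\mu^{-1}\|\xi_r\|^2+\beta\|\operatorname{div}\xi_u\|^2+\|\xi_q\|_{K^{-1}}^2+c_0\|\xi_p\|^2.$$

Testing with $\xi$ cancels the coupling terms and gives $t^2\lesssim\mathcal E(t+\mu^{1/2}\|\xi_u\|)$. Next, test the first row with $\tau\in R_h\cap H_0(\operatorname{curl})$, chosen by (H) so that $\operatorname{curl}\tau=\Pi_Z\xi_u$. With (9), this gives $\mu^{1/2}\|\xi_u\|\lesssim t+\mathcal E$. Therefore

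$$t+\mu^{1/2}\|\xi_u\|\lesssim\mathcal E.$$

It remains to bound the pressure. Testing the third row with $z$ chosen by (H) so that $\operatorname{div}z=\xi_p$ gives $\delta\kappa^{1/2}\|\xi_p\|\lesssim\mathcal E$.

Since $\xi_p$ has mean zero, there is $v\in H_0^1(\Omega)^n$ with $\operatorname{div}v=\xi_p$ and $\|v\|_1\lesssim\|\xi_p\|$. Its BDM interpolant $v_h$ has the same divergence, and $\|v-v_h\|_T\lesssim h_T|v|_{1,T}$. By integration by parts and the inverse inequality,

$$|(\operatorname{curl}\xi_r,v_h)|\le|(\xi_r,\operatorname{curl}v)|+|(\operatorname{curl}\xi_r,v_h-v)|\lesssim\|\xi_r\|\,\|\xi_p\|.$$

The second row now yields

$$\alpha\|\xi_p\|^2=(\operatorname{curl}\xi_r,v_h)+\beta(\operatorname{div}\xi_u,\xi_p)-F_u(v_h)\lesssim\beta^{1/2}\mathcal E\|\xi_p\|.$$

Together with $c_0^{1/2}\|\xi_p\|\le t$, these bounds give $\zeta^{1/2}\|\xi_p\|\lesssim\mathcal E$. The triangle inequality proves the error estimate. The same argument with $F=0$ shows that $\mathcal A_h$ is injective, and hence invertible. ∎

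**Scope.** As in [1], the poroelastic results concern one implicit time step with constant $\mu$, and they do not cover traction boundary conditions. For $k\ge1$, the inner product $m$ is not a quadrature rule with a block-diagonal mass matrix. Its inverse is a sum of overlapping vertex blocks, which is the property that local elimination requires.
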